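\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\calV}{\mathcal V}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vac}{|\emptyset\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title[The Steinberg formula by Morse theory]{The Steinberg formula for Morava $E$-theoretical quantum groups by Morse theory}
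\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Zhao stated a Steinberg tensor product formula for the quantum groups attached to the Morava $E$-theory of Nakajima quiver varieties. We give a short proof of it in every case in which the Frobenius homomorphism occurring in it exists. We also determine these cases: the prime must be odd and the quantum parameter of the target must be trivial. Without these conditions the printed statement is false. The proof restricts the convolution algebra to the critical locus of one component of a moment map. This gives the Frobenius and the tensor product action at once, and irreducibility is read off from the images of the generators.
\end{abstract}

\tableofcontents

\section{Introduction}
Steinberg's theorem \cite{St} factors an irreducible representation of a semisimple group in characteristic $p$ into a restricted part and a Frobenius twist. Lusztig \cite{Lu89} proved an analogue for quantum groups at a root of unity, and Chari and Pressley \cite{CP} proved one for quantum loop algebras. Yang and Zhao \cite{YZ21} attached a quantum group to each Morava $E$-theory $E_n$, and stated a Steinberg formula in which the Frobenius lowers $n$ by one.

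Their argument uses transchromatic character maps, equivariance for wreath products, stable envelopes, an antipode, a geometric Serre relation, and the irreducibility theorem of \cite{CP} for the small quantum loop algebra. The proof given here uses none of these. After the usual passage to fixed points, its main tool is the Morse--Bott lemma. It needs no presentation of the quantum group and no commutation relation between the Hecke operators.

\subsection{Overview}
Fix a prime $p$, a primitive $p$-th root of unity $\zeta\in\C$, and a Dynkin quiver $Q$ with vertex set $I$. Put $\Lambda_n=(\Z/p)^n$. To $w\in\N^I$ and a homomorphism $\gamma:\Lambda_n\to\GL_w\times\C^*$ one attaches an algebra $U^n_w(\gamma,\F)$ over a suitable field $\F$, and an irreducible module $L^{(n)}_w(\gamma,\F)$. The definitions are recalled in \S\ref{sec:quiver}. The idempotent of the highest weight space is denoted by $1_0$.

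The data in \cite[Theorem 1]{YZ21} are as follows. Let $n\geq1$ and $w=w'+pw''$, with $w'_k<p$ for all $k\in I$. Write the framing space as $W'\oplus(W''\otimes\C^p)$. Let $\alpha:\Lambda_1\to\GL_{pw''}\times\C^*$ send the generator to $(1\otimes g_0,\zeta)$, where $g_0=\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$. Let
\[
\gamma':\Lambda_n\to\GL_{w'}\times\C^*,\qquad
\gamma'':\Lambda_{n-1}\to\GL_{w''}\times\C^*
\]
be homomorphisms such that $\gamma'$ and $\alpha\oplus\gamma''$ have the same $\C^*$-component. Their block sum is $\gamma=\gamma'\times(\alpha\oplus\gamma'')$. The formula is trivial for $w''=0$, so we assume $w''\neq0$.

\begin{thm}\label{thm:main}
Let $\F$ be admissible at levels $n$ and $n-1$ (\S\ref{subsec:U}).
\begin{enumerate}
\item An algebra homomorphism
\[
\Fr:U^n_{pw''}(\alpha\oplus\gamma'',\F)\to U^{n-1}_{w''}(\gamma'',\F)
\quad\text{with}\quad \Fr(1_0)=1_0
\]
exists if and only if $p$ is odd and the $\C^*$-component of $\gamma''$ is trivial.
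\item Whenever $\Fr$ exists, there is an isomorphism of $U^n_w(\gamma,\F)$-modules
\begin{equation}\label{eq:main}
L^{(n)}_w(\gamma,\F)\cong L^{(n)}_{w'}(\gamma',\F)\otimes\Fr^*L^{(n-1)}_{w''}(\gamma'',\F).
\end{equation}
An explicit action on the right hand side is given in Theorem~\ref{thm:Phi}. The isomorphism holds for that action, and for the action through any coproduct that sends $1_0$ to $1_0\otimes1_0$.
\end{enumerate}
\end{thm}

In \cite{YZ21} the formula is asserted for all $p$ and all $\gamma''$. We do not prove it in that range, because it is false there. When the condition in (1) fails, the pullback in \eqref{eq:main} is not defined, and for $w'=0$ the two sides have different dimensions (\S\ref{sec:examples}). Thus Theorem~\ref{thm:main} covers every case in which the assertion has a meaning. The proof also gives a Steinberg formula for an arbitrary $\gamma$ with non-trivial $\C^*$-component, for odd $p$ (Theorem~\ref{thm:Steinberg}).

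\subsection{Earlier work}
For $n=1$, formula \eqref{eq:main} is the quiver variety form of the tensor product theorem of \cite{CP}, which Frenkel and Mukhin \cite{FM} extended to all roots of unity. We claim no novelty for the formula at that level. Those proofs rest on Lusztig's Frobenius and on irreducibility over the small quantum loop algebra. McGerty \cite{Mc} constructed Lusztig's Frobenius by means of Hall algebras.

Yang and Zhao have recently noted a gap in their treatment of Frobenius pullbacks \cite[Acknowledgements]{YZ26a}. In Appendix B of that paper they construct a Frobenius on shuffle algebras when the quantum parameter lies in the cyclic group being divided out, which corresponds to the condition in (1). In \cite{YZ26b} they construct a different homomorphism, defined on $\mathrm{PGL}$-equivariant classes, which lowers the height by an even number. Neither paper treats tensor products.

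Several of our ingredients are known. The fixed point model of \S\ref{subsec:U} follows \cite{HKR} and \cite[\S5.11]{CG}. Potentials of the form $\tr(Aji)$, with $A$ nilpotent, were used by Varagnolo and Vasserot \cite{VV} to realize Kirillov--Reshetikhin modules. Proposition~\ref{prop:Morse} is an elementary form of the functoriality of vanishing cycles, and the deformation of the diagonal in its proof is standard in Morse theory \cite{HL}. Proving irreducibility by showing that a module and its dual are both cyclic is classical. What appears to be new is the use of a semisimple $A$ whose eigenspaces are permuted by $\Lambda_n$.

\subsection{Why a Morse function?}
Here is the smallest example. Take type $A_1$, $p$ odd, $n=1$, $w=p$ and $\gamma=\alpha$. The fixed locus in the cotangent bundle of the Grassmannians of $\C^p$ is a union of $2^p$ affine spaces, one for each coordinate subspace. Our function is the sum of the coordinates on each of them. It has a critical point only when the affine space is a point, and this happens for the subspaces $0$ and $\C^p$. These two points form the quiver variety with $w''=1$.

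\section{Topology preliminaries}
We show that a convolution algebra can be restricted to the critical locus of a Morse--Bott function. Cohomology has coefficients in a field $\F$ of characteristic zero.

\subsection{Convolution algebras}
For a closed subset $S$ of an oriented manifold $Y$, we identify $H^*(Y,Y\setminus S)$ with the Borel--Moore homology of $S$. Its even part is denoted by $H(S)$. Let $\pi:X\to X_0$ be a proper morphism from a smooth complex variety, and put $Z=X\times_{X_0}X$. Then $H(Z)$ is an algebra under $a*b=p_{13*}(p_{12}^*a\cup p_{23}^*b)$, see \cite[\S2.7]{CG}.

\subsection{Restriction to a critical locus}\label{subsec:Morse}
Let $f$ be a regular function on $X$ pulled back from $X_0$. We make two assumptions.
\begin{itemize}
\item The critical locus $C$ of $f$ is smooth, $f|_C=0$, and the Hessian is non-degenerate on the normal bundle $N$ of $C$.
\item We are given a decomposition $N=N_+\oplus N_-$ into isotropic subbundles.
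\end{itemize}
Put $Z_C=C\times_{X_0}C$. Let $P\subset Z$ be a smooth closed subvariety that meets $C\times C$ cleanly, and let $P_C$ be the intersection. Its normal bundle $\Pi$ in $P$ is a subbundle of $N\boxplus N$. We call $P$ \emph{split} if $\Pi$ has half the rank of $N\boxplus N$ and is the sum of its intersections $\Pi_\pm$ with $N_\pm\boxplus N_\pm$.

\begin{prop}\label{prop:Morse}
There is a unital algebra homomorphism $\Phi:H(Z)\to H(Z_C)$ such that
\[
\Phi(c\cap[P])=\pm\, c|_{P_C}\cap[P_C]
\]
for every split $P$ and every even class $c\in H^*(P)$. The sign on a component of $P_C$ depends only on the ranks of $\Pi_+$ and of the two copies of $N$. It is $+$ when $P$ is the diagonal.
\end{prop}

\begin{proof}
\emph{Step 1: the definition.} Put $\varphi=\operatorname{Re}f$, and choose a Hermitian metric on $N_+$. The Hessian makes $N_-$ dual to $N_+$. So there is an antilinear isomorphism $\sigma:N_+\to N_-$ such that the quadratic part of $f$ has the value $\langle u,u'\rangle$ at $u+\sigma u'$. Let $D^\pm=\{\pm u+\sigma u\mid u\in N_+\}$, oriented by the projection to $N_\pm$. These real bundles have even rank, and $N=D^+\oplus D^-$ as oriented bundles. The Morse--Bott lemma identifies a neighbourhood of $C$ in $X$ with a neighbourhood of the zero section of $N$ in such a way that
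\[
\varphi(y,n^+,n^-)=|n^+|^2-|n^-|^2,\qquad y\in C,\ n^\pm\in D^\pm .
\]
We also write $D^\pm$ for small open disc bundles, viewed inside $X$.

On $Z$ we have $\varphi(x_1)=\varphi(x_2)$, and therefore $Z\cap(D^-\times D^+)=Z_C$. We define $\Phi$ to be the pullback of cohomology with supports along the inclusion $D^-\times D^+\hookrightarrow X\times X$.

\emph{Step 2: split correspondences.} The function $f(x_1)-f(x_2)$ vanishes on $P$, so its Hessian vanishes on $\Pi$. The real part of this Hessian is negative definite on $D^-\boxplus D^+$. The two subbundles have complementary ranks, so $P$ meets $D^-\times D^+$ transversally, in $P_C$. This gives the formula, with the sign that compares the orientations of $\Pi\oplus(D^-\boxplus D^+)$ and $N\boxplus N$. Now $\Pi_-$ is the annihilator of $\Pi_+$. For fixed ranks, the linear data are thus parametrized by a Grassmannian, which is connected. Hence the sign depends only on the ranks. For the diagonal it is $+$, since $D^+\oplus D^-=N$ as oriented bundles.

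\emph{Step 3: multiplicativity.} Let $a,b\in H(Z)$. For an open neighbourhood $Y$ of $C$ in $X$ and a continuous map $\kappa=(\kappa_1,\kappa_2):Y\to X\times X$, let $u_\kappa$ be the pullback of $a\boxtimes b$ along
\[
D^-\times Y\times D^+\to X^4,\qquad (x_1,x,x_3)\mapsto(x_1,\kappa_1(x),\kappa_2(x),x_3).
\]
A point that is sent into $Z\times Z$ satisfies
\begin{equation}\label{eq:support}
\varphi(\kappa_1(x))=\varphi(x_1)\leq0\leq\varphi(x_3)=\varphi(\kappa_2(x)).
\end{equation}
Suppose first that $Y=X$ and $\kappa$ is the diagonal. Then $u_\kappa$ is supported on $C\times_{X_0}X\times_{X_0}C$, which is proper over $Z_C$. Base change gives $p_{13*}u_\kappa=\Phi(a*b)$.

Call $\kappa$ \emph{separating} if it is the diagonal on $C$ and $\varphi(\kappa_1(x))>\varphi(\kappa_2(x))$ for $x\notin C$. In this case \eqref{eq:support} shows that $u_\kappa$ is supported on the smaller set $C\times_{X_0}C\times_{X_0}C$. By excision and homotopy invariance, $p_{13*}u_\kappa\in H(Z_C)$ is unchanged when we shrink $Y$ or deform $\kappa$ through separating maps. For $Y=X$ the deformation may also start at the diagonal.

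Choose a complete vector field along which $\varphi$ increases strictly outside $C$, and whose flow near $C$ is $\psi_t(y,n^+,n^-)=(y,e^tn^+,e^{-t}n^-)$. Such a field is obtained by a partition of unity and a rescaling away from $C$. The maps $(\psi_t,\psi_{-t})$ start at the diagonal and are separating for $0<t\leq1$. Near $C$ the last of them is
\[
(y,n^+,n^-)\mapsto\big((y,s\,n^+,s'n^-),\ (y,s'n^+,s\,n^-)\big)
\]
with $(s,s')=(e,e^{-1})$. This map is separating whenever $s>s'\geq0$, so we may move $(s,s')$ to $(1,0)$.

For the resulting $\kappa$, the class $u_\kappa$ is the product of the pullbacks of $a|_{D^-\times D^+}$ and $b|_{D^-\times D^+}$. Under the Thom isomorphisms of $D^\pm$ these two classes are $\Phi(a)$ and $\Phi(b)$. In the middle factor, the Thom classes of $D^+$ and $D^-$ multiply to that of $C$ in $X$. Hence $p_{13*}u_\kappa=\Phi(a)*\Phi(b)$.
\end{proof}

\section{Quiver varieties and quantum groups}\label{sec:quiver}
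We recall the objects in Theorem~\ref{thm:main} and describe them in ordinary homology.

\subsection{Nakajima quiver varieties}
Let $W$ be an $I$-graded vector space of dimension $w$. A point of $\fM(W)=\sqcup_v\fM(v,w)$ is an isomorphism class of data $(V,B,i,j)$. Here $B$ is a representation of the double of $Q$ on a graded space $V$ of dimension $v$, and $i:W\to V$ and $j:V\to W$ are graded maps. One requires that $\sum_a[B_a,B_{a^*}]+ij=0$, and that $\ker j$ contain no non-zero $B$-stable graded subspace. An element $(g,t)\in\GL_w\times\C^*$ sends $(B,i,j)$ to $(tB,tig^{-1},tgj)$. We write $q$ for the character $t$, and $\calV=\oplus_k\calV_k$ for the tautological bundle.

Let $\fM(W)\to\fM_0(W)$ be the projective morphism to the affine quotient, and let $Z(W)$ be the fiber square. The Hecke correspondence $\fP_k(W)\subset Z(W)$ consists of the pairs $(x^1,x^2)$ in which $x^1$ is a framed subrepresentation of $x^2$ and $V^2/V^1$ is concentrated at $k$. We allow the quotient to have any dimension, including $0$. We use the following standard facts, see \cite[\S\S2--5, 11]{Nak}, \cite{Lu98} and \cite[Proposition 3.15]{SV}.

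\begin{enumerate}
\item[(Q1)] The variety $\fM(W)$ is smooth of finite type. It has a symplectic form $\omega$ for which $ji$ is, up to sign, the moment map of $\GL_w$. Since $Q$ is Dynkin, two points have the same image in $\fM_0(W)$ exactly when the maps $jB_{a_1}\cdots B_{a_m}i$, $m\geq0$, agree for all paths.
\item[(Q2)] If a diagonalizable subgroup of $\GL_w$ has weight spaces $W_1,\dots,W_m$, then its fixed loci in $\fM(W)$, $\fP_k(W)$ and $Z(W)$ are $\prod_s\fM(W_s)$, $\prod_s\fP_k(W_s)$ and $\prod_sZ(W_s)$. On them $\calV$ is the direct sum of the tautological bundles of the factors. (Decompose $V$ into weight spaces; for $Z$ use (Q1).)
\item[(Q3)] The correspondence $\fP_k(W)$ is smooth, closed, and Lagrangian for $\omega\boxplus(-\omega)$. In equivariant $K$-theory its tangent bundle is
\[
q\,\mathrm E(\calV^2,\calV^1)+q\,\mathrm L(W,\calV^1)+q\,\mathrm L(\calV^2,W)
-(1+q^2)\,\mathrm L(\calV^2,\calV^1)-\End(\calV^2/\calV^1),
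\]
where $\mathrm L$ denotes graded maps and $\mathrm E$ denotes maps along the arrows of the double quiver. For $\calV^1=\calV^2$ this is $T\fM(W)$.
\end{enumerate}
To check the formula in (Q3), consider the stable data on $V^2$ for which $B$ and $i$ take values in $V^1$. Stability makes the moment map from these data to $\mathrm L(V^2,V^1)$ a submersion, and $\fP_k(W)$ is the free quotient of its zero locus by the stabilizer of $V^1$.

\subsection{The quantum groups}\label{subsec:U}
Put $\Lambda=\Lambda_n$. A homomorphism $\gamma$ is the same as a graded $\Lambda$-module structure on $W$ together with a character of $\Lambda$, which we again call $q$. Write $E=E_n$, and let $E_\Lambda^*$ be its Borel equivariant version. As in \cite{YZ21}, we ignore cohomological degrees.

A field $\F$ of characteristic zero is \emph{admissible at level $n$} if it is given a ring homomorphism $E^*_\Lambda(\pt)\to\F$ under which the Euler class $z_\chi$ of every non-trivial character $\chi$ is non-zero. The fields of \cite[\S10.3]{YZ21} are admissible at levels $n$ and $n-1$, and we use nothing else about them. At level $0$ the theory is rational cohomology.

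Following \cite[\S3.3 and Definition 5.3]{YZ21}, let
\[
U^n_w(\gamma,\F)\subset\F\otimes_{E^*_\Lambda(\pt)}E^*_\Lambda\big(\fM(W)^2,\ \fM(W)^2\setminus Z(W)\big)
\]
be the subalgebra generated by the Chern classes of the $\calV_k$ on the diagonal and of $\calV^2/\calV^1$ on the Hecke correspondences and their transposes. The classes are taken separately for each pair of dimension vectors, and $c_0=1$ is included. By the Whitney formula, the diagonal classes and the fundamental classes of the $\fP_k(W)$ and their transposes already generate.

On $\fM(W)^\Lambda$ the bundle $\calV_k$ splits as $\oplus_\chi\calV_{k,\chi}\otimes\chi$. Define
\[
U(W)\subset H(Z(W)^\Lambda)
\]
to be the subalgebra generated by the diagonal classes $h_{k,\chi,m}=\ch_m(\calV_{k,\chi})$ for $m\geq0$, and by the fundamental classes of the $\fP_k(W)^\Lambda$ and their transposes. The pair $(\Lambda,q)$ is understood in this notation.

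\begin{lemma}\label{lem:model}
There is an isomorphism $U^n_w(\gamma,\F)\cong U(W)$ that preserves the idempotent of each dimension vector.
\end{lemma}

\begin{proof}
For a proper subgroup $\Lambda'\subset\Lambda$, the Euler class of a non-trivial character of $\Lambda/\Lambda'$ annihilates $E^*_\Lambda(\Lambda/\Lambda')$. So after the $z_\chi$ are inverted, only the fixed cells of a finite $\Lambda$-CW pair $(X,Y)$ contribute to its cohomology. The K\"unneth formula for $B\Lambda$ and the Chern--Dold character then give a natural multiplicative isomorphism
\[
\Xi:\F\otimes_{E^*_\Lambda(\pt)}E^*_\Lambda(X,Y)\cong H^*(X^\Lambda,Y^\Lambda;\F),
\]
as in \cite[Theorem C]{HKR}. Consider a line bundle of weight $\chi$ on a trivial $\Lambda$-space, with ordinary Chern class $x$. The map $\Xi$ sends its $E$-theoretic Chern class to $\theta_\chi(x)=z_\chi+_F\exp_F(x)$, where $F$ is the formal group law of $E$. The linear coefficient of $\theta_\chi\in\F[\![x]\!]$ is non-zero. The constant terms $z_\chi$ are distinct, because $z_\chi-z_{\chi'}$ divides $z_{\chi/\chi'}$.

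Let $\tau$ be the invertible multiplicative class whose value on such a line bundle is $\theta_\chi(x)$ for $\chi\neq1$, and $\theta_1(x)/x$ for $\chi=1$. Then $\Xi$ sends the Thom class of a bundle $\mathcal E$ to $\tau(\mathcal E)$ times the Thom class of $\mathcal E^\Lambda$. Gysin maps are built from pullbacks and Thom isomorphisms, so
\[
\Xi(g_*a)/\tau(TY)=g_*\big(\Xi(a)/\tau(TX)\big)
\]
for an equivariant map $g:X\to Y$ that is proper on the support of $a$. Applied to $p_{13}$, this shows that $a\mapsto\Xi(a)/\tau(p_2^*T\fM)$ is an isomorphism of convolution algebras, as in \cite[\S5.11]{CG}. On diagonal classes it is given by $\Xi$.

It remains to compare generators. For $g\in\F[z]$, the sum of $g$ over the $E$-theoretic Chern roots of $\calV_k$ goes to $\sum_\chi\sum_xg(\theta_\chi(x))$, where $x$ runs over the Chern roots of $\calV_{k,\chi}$. By the Chinese remainder theorem, the series $g(\theta_\chi(x))$ can be prescribed independently to any finite order. Hence the diagonal generators of the two algebras generate the same subalgebra. Finally, $[\fP_k]$ goes to $\tau(p_1^*T\fM-T\fP_k)\cap[\fP_k^\Lambda]$. By (Q3), this factor and its inverse are polynomials in the diagonal generators, acting from the left and the right. The transposes are treated in the same way.
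\end{proof}

\subsection{The irreducible modules}\label{subsec:L}
For a graded $\Lambda$-module $\nu$, let $1_\nu$ be the idempotent of the locus $V\cong\nu$. It is a polynomial in the $h_{k,\chi,0}$. A vector in a module is \emph{homogeneous} if it is fixed by some $1_\nu$. For a $\Lambda$-module $S$, let $x^+_{k,S}$ be the class of the part of $\fP_k(W)^\Lambda$ on which $V^2/V^1\cong S$, and let $x^-_{k,S}$ be its transpose. Then $x^\pm_{k,0}=1$. The elements $h_{k,\chi,m}$ and $x^\pm_{k,S}$ generate $U(W)$, and they take homogeneous vectors to homogeneous vectors.

Since $\fM(0,w)$ is a point, $1_0U(W)1_0=\F1_0$. Hence there is a unique irreducible module $L(W)$ with $1_0L(W)\neq0$. This is the module $L^{(n)}_w(\gamma,\F)$ of \cite[\S8.2]{YZ21}. The space $1_0L(W)$ is spanned by one vector $\vac$. By uniqueness:
\begin{equation}\label{eq:factor}
\text{if $\dim M<\infty$ and $1_0M\neq0$, then $L(W)$ is a composition factor of $M$.}
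\end{equation}

\section{The quantum Frobenius map}
In this section and the next, $p$ is odd and $q\neq1$. Put $K=\ker q$, and write $\Ind$ for induction from $K$ to $\Lambda$. A $\Lambda$-module $S$ is induced if and only if $S\otimes q\cong S$. We fix a decomposition
\[
W=W'\oplus\Ind W''=W'\oplus\bigoplus_{\lambda\in\Lambda/K}\lambda W''.
\]
The algebra $U(W'')$ is formed for the group $K$ and its trivial character.

\begin{theorem}\label{thm:Phi}
There is an algebra homomorphism $\Phi:U(W)\to U(W')\otimes U(W'')$ with $\Phi(1_0)=1_0\otimes1_0$ and
\begin{align}
\Phi(h_{k,\chi,m})&=h_{k,\chi,m}\otimes1+1\otimes h_{k,\chi|_K,m},\label{eq:h}\\
\Phi(x^\pm_{k,S})&=\sum_{S'\oplus\Ind S''\cong S}(x^\pm_{k,S'}\otimes x^\pm_{k,S''})\,\varepsilon^\pm_{k,S',S''}.\label{eq:x}
\end{align}
The sum is over isomorphism classes, and each $\varepsilon^\pm_{k,S',S''}$ has the form $\sum_{\nu',\nu''}\pm1_{\nu'}\otimes1_{\nu''}$.
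\end{theorem}

\begin{proof}
Let $A\in\End(W)$ act by $0$ on $W'$ and by $q(\lambda)^{-2}$ on $\lambda W''$. These scalars are distinct because $p$ is odd. We apply Proposition~\ref{prop:Morse} to $X=\fM(W)^\Lambda$ and
\[
f=\tr(Aji).
\]
We have $\lambda^{-1}A\lambda=q(\lambda)^{-2}A$, while $\lambda$ sends $ji$ to $q(\lambda)^2\lambda(ji)\lambda^{-1}$. So $f$ is a $\Lambda$-invariant function on $\fM(W)$, pulled back from $\fM_0(W)$.

\emph{The critical locus.} Let $T$ be the torus that is the Zariski closure of $\exp(\C A)$. It is normalized by $\Lambda$, and we let $G=T\rtimes\Lambda$. By (Q1), $f$ is the Hamiltonian of the vector field $A$. Its critical locus on $\fM(W)$ is therefore
\[
\fM(W)^T=\fM(W')\times\prod_{\lambda\in\Lambda/K}\fM(\lambda W''),
\]
by (Q2). The trace of the moment map equation gives $\tr(ji)=0$ on each factor, so $f$ vanishes on this locus. An invariant covector that vanishes on invariant vectors is zero. Hence the critical locus of $f|_X$ is $C=\fM(W)^G$. The group $\Lambda$ permutes the last $p$ factors transitively, with stabilizer $K$. It follows that
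\begin{equation}\label{eq:C}
\begin{gathered}
C=\fM(W')^\Lambda\times\fM(W'')^K,\qquad \calV|_C=\calV'\oplus\Ind\calV'',\\
Z_C=Z(W')^\Lambda\times Z(W'')^K,\qquad \fP_k(W)^G=\fP_k(W')^\Lambda\times\fP_k(W'')^K.
\end{gathered}
\end{equation}

\emph{The Hessian.} Along $C$, the normal bundle of $\fM(W)^T$ is the sum $\widetilde N$ of the eigenbundles $\widetilde N_c$ of $A$ with $c\neq0$. The Hessian $\pm\omega(A\cdot,\cdot)$ is $\Lambda$-invariant and non-degenerate on $\widetilde N$, and it pairs $\widetilde N_c$ with $\widetilde N_{-c}$. The group $\Lambda$ permutes the eigenbundles, multiplying $c$ by $p$-th roots of unity. As $p$ is odd, we can write $\C^*=\Sigma\sqcup(-\Sigma)$ with $\zeta\Sigma=\Sigma$. The subbundles $\widetilde N_\pm=\oplus_{\pm c\in\Sigma}\widetilde N_c$ are then isotropic and $\Lambda$-stable. An invariant non-degenerate form stays non-degenerate on invariants. So $N=\widetilde N^\Lambda$ and $N_\pm=\widetilde N_\pm^\Lambda$ satisfy the assumptions of \S\ref{subsec:Morse}.

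\emph{The Hecke correspondences.} The variety $P=\fP_k(W)^\Lambda$ is smooth, and it meets $C\times C$ cleanly in $\fP_k(W)^G$ because $G$ is reductive. Let $\widetilde\Pi$ be the sum of the eigenspaces of $A$ with non-zero eigenvalue in a tangent space of $\fP_k(W)$ along this locus. By (Q3) it is an $A$-stable Lagrangian subspace of $\widetilde N\boxplus\widetilde N$. Hence it is its own orthogonal for the Hessian of $f(x_1)-f(x_2)$, and it is the sum of its intersections with $\widetilde N_\pm\boxplus\widetilde N_\pm$. Both properties pass to $\Pi=\widetilde\Pi^\Lambda$. Thus $P$ is split, and so is its transpose.

By (Q3), the ranks of $N$ and $\Pi_+$ are determined by the $G$-modules $V^1$ and $V^2$, that is, by $\nu',\nu'',S',S''$. Proposition~\ref{prop:Morse} and \eqref{eq:C} now give \eqref{eq:x}. On the diagonal they give $\Phi(1_0)=1_0\otimes1_0$ and \eqref{eq:h}, since $\calV_{k,\chi}|_C=\calV'_{k,\chi}\oplus\calV''_{k,\chi|_K}$. In particular $\Phi$ maps $U(W)$ into the subalgebra $U(W')\otimes U(W'')$ of $H(Z_C)$.
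\end{proof}

Taking $W'=0$, we obtain the Frobenius.

\begin{corollary}\label{cor:Fr}
There is a surjective algebra homomorphism $\Fr:U(\Ind W'')\to U(W'')$ with $\Fr(1_0)=1_0$. It kills $x^\pm_{k,S}$ unless $S$ is induced, and it sends $x^\pm_{k,\Ind S''}1_{\Ind\nu''}$ to $\pm x^\pm_{k,S''}1_{\nu''}$.
\end{corollary}

\section{The Steinberg tensor product theorem}
We now assume that no $W'_k$ contains a non-zero induced $\Lambda$-module. This is automatic if $w'_k<p$ for all $k$. Every $W$ has a decomposition $W'\oplus\Ind W''$ with this property.

\begin{theorem}\label{thm:Steinberg}
The $U(W)$-module $M=\Phi^*\big(L(W')\otimes L(W'')\big)$ is isomorphic to $L(W)$.
\end{theorem}

\begin{proof}
Write $L'=L(W')$ and $L''=L(W'')$. The space $1_0M$ is the line spanned by $\vac\otimes\vac$, so it suffices to show that $M$ is irreducible. Let $M_0$ be the submodule generated by this line.

\emph{Step 1: $\vac\otimes L''\subset M_0$.} If $S'$ is a non-zero induced module, then
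\begin{equation}\label{eq:vanish}
x^\pm_{k,S'}1_0=0=1_0x^\pm_{k,S'}\quad\text{in }U(W').
\end{equation}
Indeed, at a point of $\fM(W')^\Lambda$ with $V=V_k\cong S'$ we would have $B=0$. By stability, $j$ would embed $S'\otimes q^{\pm1}\cong S'$ in $W'_k$. So there is no such point.

Apply \eqref{eq:x} with $S=\Ind S''$. Every $S'$ that occurs is induced, so by \eqref{eq:vanish} only $S'=0$ contributes on $\vac\otimes L''$. For homogeneous $y\in L''$ we obtain
\[
\Phi(x^\pm_{k,\Ind S''})(\vac\otimes y)=\pm\vac\otimes x^\pm_{k,S''}y,\qquad
\Phi(h_{k,\chi,m})(\vac\otimes y)=\vac\otimes h_{k,\chi|_K,m}\,y.
\]
All generators of $U(W'')$ occur on the right, and $\vac$ generates $L''$. This proves the claim.

\emph{Step 2: $M_0=M$.} Let $l\in L'$ be homogeneous with $l\otimes L''\subset M_0$. By \eqref{eq:h}, we have $h_{k,\chi,m}l\otimes L''\subset M_0$. For homogeneous $y\in L''$, formula \eqref{eq:x} reads
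\[
\Phi(x^\pm_{k,S})(l\otimes y)=\pm x^\pm_{k,S}l\otimes y+\sum_{\dim S'<\dim S}\pm x^\pm_{k,S'}l\otimes x^\pm_{k,S''}y.
\]
Induction on $\dim S$ gives $x^\pm_{k,S}l\otimes L''\subset M_0$. Starting from $l=\vac$ and applying generators repeatedly, we get $L'\otimes L''\subset M_0$.

\emph{Step 3: irreducibility.} The duals of $L'$ and $L''$ are irreducible right modules. Using the second equality in \eqref{eq:vanish}, Steps 1 and 2 show that the right module $M^*$ is generated by $M^*1_0$. Let $M_1\subset M$ be a submodule. If $1_0M_1\neq0$, then $M_1\supset M_0=M$. If $1_0M_1=0$, then the annihilator of $M_1$ contains $M^*1_0$, so it is all of $M^*$ and $M_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:model} at levels $n$ and $n-1$, we may work with the algebras $U(W)$. Suppose that $p$ is odd and that $\gamma''$ has trivial $\C^*$-component. Then $K=\Lambda_{n-1}$ and $W''\otimes\C^p=\Ind W''$, so $\Fr$ exists by Corollary~\ref{cor:Fr}. In all other cases it does not exist, by Proposition~\ref{prop:no} below. This proves (1).

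Theorem~\ref{thm:Steinberg} gives \eqref{eq:main} for the action through $\Phi$. In particular the two sides have the same dimension. Now let $U^n_w(\gamma,\F)$ act on the right hand side in any way in which $1_0$ acts non-trivially. By \eqref{eq:factor}, the left hand side is a composition factor, and so it is the whole module. This applies to $(1\otimes\Fr)\circ\Delta$ for every $\Fr$ as in (1) and every coproduct $\Delta$ with $\Delta(1_0)=1_0\otimes1_0$.
\end{proof}

\begin{remark}
The coproduct of \cite[Appendix A]{YZ21} is defined by correspondences that preserve the total dimension vector, and its dynamical twists do not change dimensions. The last paragraph therefore applies to it, with no need to compute it. The case $w'=0$ identifies $\Fr^*L^{(n-1)}_{w''}$ with $L^{(n)}_{pw''}$. So we also obtain the formula in the form of \cite[Theorem 10.5]{YZ21}, under the condition in Theorem~\ref{thm:main}(1).
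\end{remark}

\section{Discussions and examples}\label{sec:examples}
We show that the condition in Theorem~\ref{thm:main}(1) is necessary. This section does not depend on the previous two.

\subsection{Non-existence of the Frobenius}
\begin{prop}\label{prop:no}
Let $w''\neq0$. Suppose that $p=2$, or that the $\C^*$-component of $\gamma''$ is non-trivial. Then
\[
\dim L^{(n)}_{pw''}(\alpha\oplus\gamma'',\F)=\big(\dim L^{(n-1)}_{w''}(\gamma'',\F)\big)^p>\dim L^{(n-1)}_{w''}(\gamma'',\F).
\]
Consequently no homomorphism $\Fr$ as in Theorem~\ref{thm:main} exists.
\end{prop}

\begin{proof}
Put $W=W''\otimes\C^p$. We first find $\lambda\in\Lambda_n\setminus\Lambda_{n-1}$ that acts on $\fM(W)$ as an element $g\in\GL(W)$ with $p$ eigenspaces, each isomorphic to $W''$ as a graded $\Lambda_{n-1}$-module.

If $q$ is non-trivial on $\Lambda_{n-1}$, choose $\lambda=(1,\lambda'')\in\Lambda_1\oplus\Lambda_{n-1}$ with $q(\lambda)=1$, and take $g=\lambda''\otimes g_0$. If $p=2$, choose signs $\epsilon=(\epsilon_k)_{k\in I}$ that are opposite at adjacent vertices. Conjugating by $\epsilon$ on $V$ shows that $-1\in\C^*$ acts on $\fM(W)$ as $-\epsilon\in\GL(W)$ does. We then let $\lambda$ generate $\Lambda_1$ and take $g=-\epsilon\otimes g_0$.

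By (Q2), the $\Lambda_n$-fixed loci in $\fM(W)$, $Z(W)$ and $\fP_k(W)$ are the $p$-th powers of the $\Lambda_{n-1}$-fixed loci for $W''$. The bundles $\calV_{k,\chi}$ are, in some order, the corresponding bundles of the $p$ factors. Hence $U(W)=U(W'')^{\otimes p}$. As $\End L(W'')=\F$, we get $L(W)=L(W'')^{\boxtimes p}$.

Choose $k$ with $w''_k>0$. The quiver variety of $W''$ with $\dim V=\dim V_k=w''_k$ is a point. So $x^+_{k,S}x^-_{k,S}1_0=1_0$ for some $S\neq0$, and $\dim L(W'')\geq2$. This gives the inequality. If $\Fr$ existed, then by \eqref{eq:factor} $L(W)$ would be a composition factor of the smaller module $\Fr^*L(W'')$.
\end{proof}

The homomorphism of Corollary~\ref{cor:Fr} has a target with trivial quantum parameter, so it cannot be iterated. We therefore do not recover the character formulas of \cite[\S11]{YZ21} that depend on iteration.

\subsection{Examples}
Take type $A_1$, $p$ odd, $n=2$, $w''=1$ and $\gamma''(1)=(1,\zeta)$.

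\begin{example}
Let $w'=0$. The image of $\gamma$ contains $(g_0,1)$. The fixed locus consists of the $2^p$ coordinate subspaces of $\C^p$, and $U^2_p(\gamma,\F)$ is the algebra of matrices of size $2^p$. The left hand side of \eqref{eq:main} has dimension $2^p$, and the right hand side has dimension $2$.
\end{example}

\begin{example}
The form of the formula in \cite[Theorem 10.5]{YZ21} does not mention $\Fr$, but it fails as well. Let $w'=1$, with $W'$ the character $q^2$. The fixed locus is the product of a set of $2^{p-1}$ points with the disjoint union of three points and an affine line. Its cohomology is a module of dimension $2^{p+1}$. The submodule generated by $\vac$ consists of classes supported on the compact fiber over $0\in\fM_0(W)$. It is proper, since it does not contain the unit class of an affine line. Hence
\[
\dim L^{(2)}_{p+1}(\gamma,\F)<2^{p+1}=\dim L^{(2)}_1(\gamma',\F)\cdot\dim L^{(2)}_p(\alpha\oplus\gamma'',\F).
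\]
\end{example}

\begin{thebibliography}{YZ26b}
\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{Quantum affine algebras at roots of unity}, Represent. Theory \textbf{1} (1997), 280--328.
\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem[FM]{FM} E. Frenkel and E. Mukhin, \emph{The $q$-characters at roots of unity}, Adv. Math. \textbf{171} (2002), 139--167.
\bibitem[HL]{HL} F. R. Harvey and H. B. Lawson, \emph{Finite volume flows and Morse theory}, Ann. of Math. \textbf{153} (2001), 1--25.
\bibitem[HKR]{HKR} M. Hopkins, N. Kuhn and D. Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13} (2000), 553--594.
\bibitem[Lu89]{Lu89} G. Lusztig, \emph{Modular representations and quantum groups}, Contemp. Math. \textbf{82} (1989), 59--77.
\bibitem[Lu98]{Lu98} G. Lusztig, \emph{On quiver varieties}, Adv. Math. \textbf{136} (1998), 141--182.
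\bibitem[Mc]{Mc} K. McGerty, \emph{Hall algebras and quantum Frobenius}, Duke Math. J. \textbf{154} (2010), 181--206.
\bibitem[Nak]{Nak} H. Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. \textbf{14} (2001), 145--238.
\bibitem[SV]{SV} O. Schiffmann and E. Vasserot, \emph{On cohomological Hall algebras of quivers: generators}, arXiv:1705.07488.
\bibitem[St]{St} R. Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. \textbf{22} (1963), 33--56.
\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{Quantum loop groups and critical convolution algebras}, arXiv:2302.01418.
\bibitem[YZ21]{YZ21} Y. Yang and G. Zhao, \emph{Frobenii on Morava $E$-theoretical quantum groups}, arXiv:2105.14681.
\bibitem[YZ26a]{YZ26a} Y. Yang and G. Zhao, \emph{Frobenii on shuffle algebras in positive characteristic}, arXiv:2612.36308.
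\bibitem[YZ26b]{YZ26b} Y. Yang and G. Zhao, \emph{Atiyah--Bott localization in oriented cohomology theories and an application in representation theory}, arXiv:2612.39878.
\end{thebibliography}

\end{document}
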